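\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Photonic Freeze-In at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter coupled to $F_{\mu\nu}F^{\mu\nu}$ can freeze in from photon annihilation. So far, its abundance has been computed only at tree level. We derive the complete $\mathcal O(\alpha)$ correction to the production rate, including scattering on charged particles, their annihilation, three-body absorption and thermal virtual effects. The general formula holds for any dark matter mass and to all orders in the strong coupling. We evaluate it for light scalar and Majorana dark matter in a relativistic plasma, and also obtain the $\mathcal O(\alpha^{3/2})$ term. For reheating at 10\,MeV, the corrections raise the scalar and Majorana abundances by 1.5\% and 1.1\%. Together with Bose statistics, they give abundances 19\% and 9\% above the existing predictions.
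\end{abstract}

\maketitle

\section{Introduction}

In freeze-in~\cite{Hall}, dark matter accumulates through rare reactions in the thermal bath and never reaches equilibrium. Its relic abundance is therefore proportional to a production rate, and is known only as well as that rate.

Cox, Dolan and Hiskens~\cite{CDH} proposed \textit{photonic freeze-in}, in which the dark matter $\chi$ is made by $\gamma\gamma\to\chi\chi$ through a Rayleigh operator~\cite{WY,Barducci}. They computed the abundance at tree level with Maxwell--Boltzmann photons. The channels $\gamma f\to f\chi\chi$ and $f\bar f\to\gamma\chi\chi$, with $f$ a charged particle, were dropped on the basis of coupling and phase-space counting. These channels cannot simply be added back. For light fermions each has a collinear singularity, which cancels only when $\gamma f\bar f\to\chi\chi$ and the virtual corrections are included.

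Several parts of this problem have been studied in other settings. Quantum statistics in freeze-in is standard~\cite{Belanger,Lebedev,Bringmann}. Thermal next-to-leading-order (NLO) corrections are known for non-relativistic freeze-out~\cite{Beneke}, and for freeze-in in a scalar toy model~\cite{Roy}. Dressed photon propagators, which are also our starting point, were used for single axion-like particle production in Ref.~\cite{Becker}. The thermal correlator of the squared field strength is known at large invariant mass~\cite{CH} and, in Yang--Mills theory, at two loops and zero momentum~\cite{LVZ}. General two-loop spectral integrals are given in Ref.~\cite{Jackson}. To our knowledge, the NLO rate for photonic freeze-in has not been computed.

We compute it here. For light dark matter, the result is Eqs.~\eqref{eq:Rs} and \eqref{eq:Rf}. It shows by direct calculation that photon annihilation dominates in a relativistic plasma, and it reduces the perturbative error of the rate to relative order $\alpha^2$ in QED.

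Section~\ref{sec:rate} derives the rate and Sec.~\ref{sec:relic} applies it to the relic abundance. The appendices contain the cancellation of the singularities, the evaluation of the integrals, and comparisons with known limits.

\section{The production rate}
\label{sec:rate}

We use the interactions of Ref.~\cite{CDH} for a real scalar and a Majorana fermion,
\begin{equation}
\mathcal L=\frac{\alpha(\mu)}{4\pi}F_{\mu\nu}F^{\mu\nu}\times
\begin{cases}\chi^2/(2\Lambda_s^2) & \text{(scalar)},\\ \bar\chi\chi/(2\Lambda_f^3) & \text{(fermionic)}.\end{cases}
\end{equation}
With $\alpha(\mu)$ the $\overline{\rm MS}$ coupling, $\Lambda_{s,f}$ do not depend on $\mu$ at the order considered. The bath has temperature $T$ and vanishing chemical potentials. We write $n_{B,F}(x)=(e^{x/T}\mp1)^{-1}$ for either sign of $x$.

At lowest order in $1/\Lambda_{s,f}$, the number of pairs produced per unit time and volume is
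\begin{equation}
\label{eq:R}
R=\int\frac{d^4Q}{(2\pi)^4}\,\theta(Q^0)\,w(Q^2)\int d^4x\,e^{iQ\cdot x}\langle F^2(0)F^2(x)\rangle ,
\end{equation}
and $\dot n_\chi+3Hn_\chi=2R$. All properties of the dark matter enter through the weight $w$, which vanishes below threshold. With $\beta=(1-4m_\chi^2/s)^{1/2}$,
\begin{equation}
w_s(s)=\frac{\alpha^2\beta}{256\pi^3\Lambda_s^4},\qquad
w_f(s)=\frac{\alpha^2s\beta^3}{128\pi^3\Lambda_f^6}.
\end{equation}
For free photons, Eq.~\eqref{eq:R} becomes
\begin{equation}
\label{eq:R0}
R_0=\frac1{16\pi^4}\int_0^\infty da\,da'\,n_B(a)n_B(a')\int_0^{4aa'}ds\,s^2w(s).
\end{equation}
Replacing $n_B(x)$ by $e^{-x/T}$ reproduces the rates of Ref.~\cite{CDH}.

\subsection{The order-$\alpha$ correction}

The connected four-photon function is $\mathcal O(e^4)$. Below this order, the correlator in Eq.~\eqref{eq:R} is a product of two dressed photon Wightman functions. The NLO correction therefore comes from inserting the self-energy $\Pi_{T,L}$ on one line and leaving the other free.

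Let the free photon have momentum $k^\mu$, with energy $k$ of either sign. Let the other have momentum $K^\mu$, with energy $\omega$, spatial magnitude $\kappa$ and virtuality $z=\omega^2-\kappa^2$. Its Wightman function is $n_B(\omega)\rho_{T,L}$, where the free value of $\rho_T$ is $2\pi\sgn(\omega)\delta(z)$ and the correction is
\begin{equation}
\label{eq:drho}
\delta\rho_{T,L}=-2\,{\rm Im}\left[\Pi_{T,L}/z^2\right]_{\omega\to\omega+i0}.
\end{equation}
Squaring the vertex $4(k\cdot K\,g^{\mu\nu}-K^\mu k^\nu)$ and summing over polarisations gives
\begin{equation}
\label{eq:kernel}
16\left\{\left[2(k\cdot K)^2-zk_\perp^2\right]\rho_T+zk_\perp^2\rho_L\right\}
=4\sigma^2\left[(1+c^2)\rho_T+(1-c^2)\rho_L\right].
\end{equation}
Here $k_\perp$ is the component of $\mathbf k$ transverse to $\mathbf K$, $\sigma=2k\cdot K$, and $c=(2kz/\sigma-\omega)/\kappa$. Trading the angle between $\mathbf k$ and $\mathbf K$ for $\sigma$, we find
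\begin{equation}
\delta R=\frac1{16\pi^5}\int dk\,d\omega\,n_B(k)n_B(\omega)\theta(k+\omega)\int_0^\infty\kappa\,d\kappa
\int_{2k(\omega-\kappa)}^{2k(\omega+\kappa)}d\sigma\,w(z+\sigma)\,\sigma^2\left[(1+c^2)\delta\rho_T+(1-c^2)\delta\rho_L\right].
\end{equation}

The innermost integrand is even in $\kappa$, and $\kappa\to-\kappa$ exchanges its limits. We may therefore keep only the upper limit of its primitive, measured from $s=z+\sigma=0$, and let $\kappa$ run over the real line. Introduce
\begin{equation}
\omega=a+b,\qquad \kappa=a-b,\qquad k=a'-b,\qquad z=4ab .
\end{equation}
The upper limit is then $s=4aa'$, and the pair energy is $q\equiv k+\omega=a+a'$. Both are positive exactly when $a,a'>0$. Hence
\begin{equation}
\label{eq:master}
\delta R=\frac1{8\pi^5}\int_0^\infty da\,da'\int_{-\infty}^\infty db\;n_B(k)n_B(\omega)\,\kappa
\int_0^{4aa'}ds\,w(s)\,\sigma^2\left[(1+c^2)\delta\rho_T+(1-c^2)\delta\rho_L\right],
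\end{equation}
with $\sigma=s-z$. The pole at $k=0$ cancels between $\pm\kappa$ and is taken as a principal value. Inserting the free $\rho_T$ returns $2R_0$, as it should for two lines.

Equation~\eqref{eq:master} contains every $\mathcal O(\alpha)$ process, for any $w$. At this order $\Pi_{T,L}$ is the electromagnetic current correlator of the bath, so the formula holds to all orders in $\alpha_s$. It also applies to $F_{\mu\nu}\tilde F^{\mu\nu}$, because the correlator of the free photon is invariant under $F\to\tilde F$.

From here on we take the charged particles to be massless Dirac fermions, and define
\begin{equation}
\lambda=\frac{\alpha N}{\pi},\qquad N=\sum_fN_c^f\,e_f^2 ,
\end{equation}
where $e_f$ is the charge and $N_c^f$ the number of colours. Between the electron and muon thresholds, $N=1$.

\subsection{Scalar dark matter}

For $m_\chi\ll T$ the weight $w_s$ is constant. Appendix~\ref{app:IR} splits Eq.~\eqref{eq:master} into four finite terms, which are evaluated in App.~\ref{app:int} and listed in Table~\ref{tab:I}.

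The next correction is of order $e^3$. It arises when $K$ is of the order of the Debye mass, $m_D^2=4\pi^2\lambda T^2/3$, where the self-energy must be resummed. In this region $n_B(\omega)\rho\simeq T\rho/\omega$ is even under $K\to-K$, and so is Eq.~\eqref{eq:kernel}. The threshold condition becomes $\sigma>0$, which therefore just supplies a factor $1/2$. Averaging Eq.~\eqref{eq:kernel} over the direction of $\mathbf k$ gives
\begin{equation}
\tfrac{32}{3}k^2\left[2(\omega^2+\kappa^2)\rho_T+z\rho_L\right],
\end{equation}
and the bracket is the spectral function of $\mathbf E^2+\mathbf B^2$. Only equal-time field fluctuations are needed.

For soft modes these fluctuations are classical. The transverse ones obey equipartition and are unchanged, while the longitudinal electric field has variance $Tm_D^2/(\kappa^2+m_D^2)$ per mode~\cite{KG}. The term linear in $m_D^2$ is already part of Eq.~\eqref{eq:master}. What remains is
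\begin{equation}
\delta\langle\mathbf E^2+\mathbf B^2\rangle=T\int\frac{d^3\kappa}{(2\pi)^3}\left[\frac{m_D^2}{\kappa^2+m_D^2}-\frac{m_D^2}{\kappa^2}\right]=-\frac{Tm_D^3}{4\pi}.
\end{equation}
The leading-order rate is the same average, without the threshold factor, evaluated with $\langle\mathbf E^2+\mathbf B^2\rangle=2\pi^2T^4/15$. Either photon can be soft, which cancels the factor $1/2$. The relative correction is thus $-15m_D^3/(8\pi^3T^3)=-5\lambda^{3/2}/\sqrt3$.

Collecting the terms, we obtain
\begin{equation}
\label{eq:Rs}
R_s=\frac{\pi\,\alpha(\mu)^2\,T^8}{43200\,\Lambda_s^4}\left\{1+\lambda\left[\frac43\ln\frac T\mu+c_s\right]-\frac5{\sqrt3}\lambda^{3/2}\right\},\qquad c_s=3.23 .
\end{equation}
In QED the omitted terms are of relative order $\alpha^2$, up to logarithms. If quarks are present there are also terms of order $\lambda\alpha_s$. The $\mu$ dependence cancels against $d\ln\alpha/d\ln\mu=2\lambda/3$.

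The photon's thermal mass alone contributes $-10/3$ to $c_s$. Adding only a thermal mass to the tree-level calculation would therefore give a correction of the wrong sign.

\begin{table}[t]
\caption{Contributions to the NLO constant $c_{s,f}=I/I_0$, in units $T=\mu=1$. All terms are defined in App.~\ref{app:IR}.}
\label{tab:I}
\begin{ruledtabular}
\begin{tabular}{lrr}
 & Scalar & Majorana\\ \hline
Thermal mass, $I_m$ & $-46.86$ & $-183.39$\\
Real emission, regular part, $P$ & $-38.46$ & $-310.88$\\
Real emission, collinear part, $L$ & $65.56$ & $352.30$\\
Remaining virtual terms, $V$ & $65.18$ & $292.54$\\ \hline
Sum, $I$ & $45.43$ & $150.57$\\
Normalisation, $I_0$ & $14.057$ & $154.83$\\
$I/I_0$ & $3.23$ & $0.97$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Fermionic dark matter}

For light Majorana dark matter $w_f\propto s$. In the soft region this adds a factor $\sigma\sim eT^2$, so there is no $\mathcal O(e^3)$ term. We find
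\begin{equation}
\label{eq:Rf}
R_f=\frac{18\,\zeta(5)^2\,\alpha(\mu)^2\,T^{10}}{\pi^7\Lambda_f^6}\left\{1+\lambda\left[\frac43\ln\frac T\mu+c_f\right]\right\},\qquad c_f=0.97 .
\end{equation}
The thermal mass contributes $-1.18$ to $c_f$, again opposite in sign to the total.

For either spin, Eq.~\eqref{eq:master} reduces at $m_\chi\gg T$ to the known vacuum correction, $\delta R/R_0\to\lambda[\frac23\ln(4m_\chi^2/\mu^2)-\frac73]$ (see App.~\ref{app:checks}).

\section{Relic abundance}
\label{sec:relic}

Let $Y_{\rm MB}$ be the tree-level Maxwell--Boltzmann yield of Ref.~\cite{CDH}, evaluated with $\alpha(\mu)$. For light dark matter, fixed $N$ and any given expansion history, Eqs.~\eqref{eq:Rs} and \eqref{eq:Rf} give
\begin{align}
\frac{Y_s}{Y_{\rm MB}}&=\zeta(4)^2\left\{1+\lambda\left[\frac43\Big\langle\ln\frac T\mu\Big\rangle+c_s\right]-\frac5{\sqrt3}\lambda^{3/2}\right\},\\
\frac{Y_f}{Y_{\rm MB}}&=\zeta(5)^2\left\{1+\lambda\left[\frac43\Big\langle\ln\frac T\mu\Big\rangle+c_f\right]\right\}.
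\end{align}
The average is weighted by each temperature's contribution to the leading-order yield. The prefactors, $1.171$ and $1.075$, are the elementary effect of Bose statistics. The braces contain the new corrections.

\subsection{Instantaneous reheating}

During radiation domination with constant $g_*$, the weights are $T^2dT$ and $T^4dT$ below the reheat temperature $T_R$. Hence $\langle\ln(T/T_R)\rangle=-1/3$ for the scalar and $-1/5$ for the fermion.

At $T_R=10$\,MeV electrons are effectively massless and muons are absent. We set $N=1$ and $\mu=m_e$, so that $\alpha(\mu)=1/137.036$. The braces are then $1.015$ and $1.011$, and
\begin{equation}
Y_s=1.189\,Y_{\rm MB},\qquad Y_f=1.087\,Y_{\rm MB}.
\end{equation}
The scales that give the observed abundance rise by 4.4\% and 1.4\%. With $g_*=10.75$ and $m_\chi Y=4.37\times10^{-7}$\,MeV, they are
\begin{equation}
\Lambda_s\simeq231\,{\rm GeV}\left(\frac{m_\chi}{\rm MeV}\right)^{1/4},\qquad
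\Lambda_f\simeq15.7\,{\rm GeV}\left(\frac{m_\chi}{\rm MeV}\right)^{1/6}.
\end{equation}
The scattering cross-sections predicted along these lines fall by the same factors, $1.19$ and $1.09$, up to small changes in their logarithms.

The correction grows with $T_R$. At 1\,GeV we can only estimate it, since the charm and tau masses and the $\mathcal O(\alpha_s)$ terms matter. Varying $N$ between $4$ and $19/3$, with $\alpha(m_\tau)\simeq1/133.5$, gives a scalar yield 7--8\% above the Bose-corrected result at $\alpha=1/137$. Most of this comes from the running coupling.

\subsection{Non-instantaneous reheating}

For matter-like reheating, production above $T_R$ carries the weights $T^{-5}dT$ and $T^{-3}dT$~\cite{Garcia,CDH}. If the maximum temperature is much larger than $T_R$, this component has $\langle\ln(T/T_R)\rangle=1/4$ and $1/2$. Its correction factor differs from the instantaneous one by $7\lambda/9$ and $14\lambda/15$, or about 0.2\% for $N=1$. The yield itself depends on the reheating model, but the correction factor is nearly independent of it.

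\section{Conclusion}

We have extended photonic freeze-in to next-to-leading order. Equation~\eqref{eq:master} gives the full $\mathcal O(\alpha)$ correction for any dark matter mass in terms of the current correlator of the bath. For light dark matter in a relativistic plasma, Eqs.~\eqref{eq:Rs} and \eqref{eq:Rf} give the rate through $\mathcal O(\alpha^{3/2})$.

The correction is positive and modest. It supports the assumption of photon dominance in Ref.~\cite{CDH} and leaves the qualitative phenomenology unchanged. At the lowest reheat temperatures it is comparable to the observational error on the dark matter density, and the remaining perturbative error is far smaller.

We have not evaluated Eq.~\eqref{eq:master} for $m_\chi\sim T$ or near the muon and QCD thresholds. The QCD region, which includes $T_R=100$\,MeV, requires non-perturbative input for $\Pi_{T,L}$.

\appendix

\section{Cancellation of the collinear singularity}
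\label{app:IR}

We set $T=1$ and take $w\propto s^{J-3}$, with $J=3$ for the scalar and $J=4$ for the fermion. Define
\begin{equation}
B_n=\int_0^\infty dx\,x^nn_B=n!\,\zeta(n+1),\qquad F_n=\int_0^\infty dx\,x^nn_F .
\end{equation}
Primes on $B_n$ and $F_n$ denote derivatives with respect to $n$. Write $\delta R/R_0=\lambda I/I_0$ with $I_0=B_J^2/J$. Substituting $\sigma=4ay$ in Eq.~\eqref{eq:master} gives
\begin{equation}
\label{eq:I}
\lambda I=\frac2\pi\int da\,da'\,db\;n_B(k)n_B(\omega)\,\kappa\,a^J\int_{-b}^kdy\,(y+b)^{J-3}y^2\left[(1+c^2)\delta\rho_T+(1-c^2)\delta\rho_L\right],
\end{equation}
where $yc=(2kb-\omega y)/\kappa$. Since $a>0$, the light cone is at $b=0$.

\subsection{Self-energy}

We use the standard one-loop self-energy~\cite{Weldon,BS}. Let $p$ and $p'=\omega-p$ be the signed fermion energies, and let $d=p-p'$ and $u=d/\kappa$. For $a>0$,
\begin{gather}
\label{eq:ImPi}
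{\rm Im}\,\Pi_{T,L}=-\frac{\pi\lambda z}{\kappa}\int dp\,S\,\left[1-n_F(p)-n_F(p')\right]\left\{\frac{1+u^2}4,\ \frac{1-u^2}2\right\},\\
S=\theta(b<p<a)-\theta(a<p<b)-\theta(-b).
\end{gather}
The thermal part of $\Pi_T$ is $8\lambda\int_0^\infty dp\,p\,n_F\langle(t^2-zp_\perp^2/2)/(t^2-z^2/4)\rangle$. Here $t$ is the product of $K$ with the fermion four-momentum, and the average is over directions. Doing this average and adding the vacuum term gives $\Pi_T=m_\infty^2+z\pi_T$, with $m_\infty^2=2\pi^2\lambda/3$ and
\begin{equation}
\label{eq:piT}
\frac{\pi_T}\lambda=\frac13\left[\ln\frac{-z}{\mu^2}-\frac53\right]+\frac{\pi^2}{3\kappa^2}
+\frac1{2\kappa}\int dp\,\sgn(p)\,n_F(|p|)(1+u^2)\ln\frac{a(p-b)}{b(p-a)} .
\end{equation}

Near $z=0$, $\pi_T$ is a smooth function plus a smooth multiple of $\ln(-z)$. For such a function, Eq.~\eqref{eq:drho} is the $\epsilon\to0$ limit of
\begin{equation}
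\label{eq:dist}
\delta\rho_T=-2\pi m_\infty^2\delta'(z)+2\pi\delta(z)\,{\rm Re}\,\pi_T\big|_{|b|=\epsilon}-2\theta(|b|>\epsilon)\,\frac{{\rm Im}\,\Pi_T}{z^2}.
\end{equation}
This follows by writing $\ln(-z)/z=\frac12\partial_z\ln^2(-z)$. The longitudinal mode contributes only a term of the last type, because $\Pi_L$ and $1-c^2$ both vanish on the light cone.

\subsection{Virtual terms}

For the transverse mode, the $y$ integral in Eq.~\eqref{eq:I} is
\begin{equation}
\frac{2a'^J}J-\frac{4b}{J-1}\left[a'^{J-1}+\frac{a'^J}{Ja}\right]+\mathcal O(b^2).
\end{equation}
Using $\delta'(z)=\delta'(b)/(16a^2)$ and integrating by parts, the first term of Eq.~\eqref{eq:dist} gives
\begin{equation}
I_m=\frac{\pi^2}6\left\{\frac{2(J-3)}{J-1}B_{J-1}^2-\left[2+\frac4{J(J-1)}\right]B_JB_{J-2}\right\}.
\end{equation}

To write the second term, define
\begin{equation}
\mathcal N(b)=\frac1J\int_{-b}^\infty dk\,k^Jn_B(k),\qquad
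M_\infty(b)=\frac23\int_b^\infty d\omega\,\omega^{J-2}(\omega^2+\pi^2)\,n_B(\omega).
\end{equation}
Inserting Eq.~\eqref{eq:piT} gives $V+\mathcal N(0)M_\infty(0)\ln\epsilon$, where
\begin{align}
V&=\frac{B_J}J\left\{\frac23B_J\left[\ln\frac4{\mu^2}-\frac53\right]+\frac23B_J'+\frac{2\pi^2}3\left(B_{J-2}-B'_{J-2}\right)-8B_{J-2}F_1'-2v_J\right\},\label{eq:V}\\
v_J&=\int_0^\infty d\omega\,\omega^{J-3}n_B(\omega)\int dp\,\sgn(p)\,n_F(|p|)\,(p^2+p'^2)\ln|p'| .
\end{align}

\subsection{Real terms}

Insert Eq.~\eqref{eq:ImPi} and use $n_B(\omega)[1-n_F(p)-n_F(p')]=n_F(p)n_F(p')$. The real contribution is
\begin{gather}
\int dk\,dp\,dp'\,n_B(k)n_F(p)n_F(p')\,\theta(q)\int_0^qda\,S\,h,\\
h=\frac{a^{J-1}}{4b}\int_{-b}^kdy\,(y+b)^{J-3}y^2\left[3-u^2+(3u^2-1)c^2\right],
\end{gather}
with $|b|>\epsilon$. The signs of $k$, $p$ and $p'$ distinguish $\gamma f\to f\chi\chi$, $f\bar f\to\gamma\chi\chi$ and $\gamma f\bar f\to\chi\chi$. With $\eta=2k+\omega$,
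\begin{align}
h_{J=3}&=\frac{a^2}{12b}\left[(3-u^2)(k^3+b^3)+(3u^2-1)\frac{b^3\eta^3+k^3\kappa^3}{\omega\kappa^2}\right],\\
h_{J=4}&=\frac{a^3}{48b}\left[(3-u^2)(3k^4+4bk^3+b^4)+(3u^2-1)\frac{b^4\eta^4+4b\eta k^3\kappa^3+3k^4\kappa^4}{\omega^2\kappa^2}\right].
\end{align}

At fixed $k,p,p'$, we separate the collinear pole:
\begin{equation}
h=\frac rb+g,\qquad r=\frac1J\,\omega^{J-3}k^J(p^2+p'^2).
\end{equation}
The remainder $g$ is a Laurent polynomial in $\kappa=2a-\omega$ with no $1/\kappa$ term. We call its contribution $P$.

The pole contributes $\int_{|b|>\epsilon}db\,\mathcal N(b)M(b)/b$, where
\begin{equation}
M(b)=\int_b^\infty d\omega\,\omega^{J-3}\int dp\,S\,n_F(p)n_F(p')(p^2+p'^2)=M_0(b)-\theta(-b)M_\infty(b).
\end{equation}
The function $M_0$ comes from the first two terms of $S$. Differentiating it in $b$ and integrating back gives
\begin{equation}
\label{eq:M0}
M_0(b)=\int_b^\infty dx\left[2n_F(x)\int_0^\infty da\,n_F(a)(a+x)^{J-3}(a^2+x^2)
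-x^{J-3}n_B(x)\int_0^xdp\,\tanh\frac p2\,\big(p^2+(x-p)^2\big)\right].
\end{equation}
Both $M_0$ and $\mathcal N$ are analytic on the real line. The jump of $M$ at $b=0$ therefore produces the divergence $-\mathcal N(0)M_\infty(0)\ln\epsilon$, which cancels the virtual one. The limit
\begin{equation}
\label{eq:L}
L=\lim_{\epsilon\to0}\left[\int_{|b|>\epsilon}\frac{db}b\,\mathcal N(b)M(b)+\mathcal N(0)M_\infty(0)\ln\epsilon\right]
\end{equation}
exists, and $I=I_m+P+L+V$.

\section{Evaluation of the integrals}
\label{app:int}

The formulae below are exact, apart from the quadrature used for $L$. All numerical values were obtained by hand from them.

\subsection{Regular part}

Since $g$ is symmetric under $p\leftrightarrow p'$, we may replace $S$ by $\sgn(a-p)-\theta(a-\omega)$. The original $S$ vanishes near $\kappa=0$, so the pole of $g$ there can be crossed using its rational primitive. Define
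\begin{equation}
A=\int_0^qg\,da,\qquad C=\int_0^pg\,da,\qquad \Delta=\int_\omega^qg\,da,\qquad E=k+p'=q-p .
\end{equation}
Then
\begin{equation}
\label{eq:P}
P=\int dk\,dp\,dp'\,n_B(k)n_F(p)n_F(p')\Big[\theta(q)\sgn(E)A-\theta(k)\theta(\omega)\Delta-\theta(q)\theta(k)\theta(-\omega)A-2\theta(p)\theta(E)C\Big].
\end{equation}
We call the four terms $P_1,\dots,P_4$, in this order.

The three integrals of $g$ are polynomials. For $J=3$,
\begin{align}
24A&=-\tfrac45q^5+(\omega^2+d^2)\left(\tfrac{22}3q^3-10q^2\omega+4q\omega^2\right),\nonumber\\
C&=\tfrac7{90}p^5+\tfrac16p^4(p'+2k)+\tfrac19p^3(p'^2+3kp'+6k^2)+\tfrac16pk^3(p-2p'),\\
\Delta&=\tfrac1{18}k^3(\omega^2+d^2)-\tfrac16k^4\omega-\tfrac1{30}k^5 .\nonumber
\end{align}
For $J=4$,
\begin{align}
24A&=-\tfrac4{35}q^7-(\omega^2+d^2)\left(\tfrac35q^5-\tfrac{25}4q^4\omega+13q^3\omega^2-\tfrac{21}2q^2\omega^3+3q\omega^4\right),\nonumber\\
48C&=\tfrac{13}{35}p^7+\tfrac15p^6(7p'+12k)+\tfrac15p^5(9p'^2+32kp'+36k^2)\nonumber\\
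&\quad+p^4(p'^3+4kp'^2+12k^2p'+16k^3)-2pk^4(5p^2+3pp'+6p'^2),\\
\Delta&=\tfrac5{32}k^4\omega(\omega^2+d^2)-\tfrac1{40}k^5(5\omega^2+d^2)-\tfrac1{30}k^6\omega-\tfrac1{210}k^7 .\nonumber
\end{align}

One integration in each term is a convolution. At fixed $\omega$ or fixed $E$, respectively,
\begin{align}
\int dp\,n_F(p)n_F(p')\,\{1,d^2\}&=\omega\,n_B(\omega)\left\{1,\tfrac13(\omega^2+4\pi^2)\right\},\label{eq:c1}\\
{\rm PV}\!\int dk\,n_B(k)n_F(E-k)\,k^m&=n_F(E)\,m!\,[x^{m+1}]\left(\frac{\pi x\,e^{xE}}{\sin\pi x}-\pi x\cot\pi x\right),\label{eq:c2}
\end{align}
where $[x^n]$ extracts a Taylor coefficient. Equation~\eqref{eq:c1} turns $P_2$ into products $B_mB_n$, and Eq.~\eqref{eq:c2} turns $P_4$ into products $F_mF_n$.

For $P_1$ and $P_3$, we apply Eqs.~\eqref{eq:c2} and \eqref{eq:c1}, respectively, and expand the remaining distributions in exponentials:
\begin{align}
\int dp\,dE\,\theta(q)\sgn(E)\,n_F(p)n_F(E)\,q^nE^m&=\int_0^\infty dq\,q^nn_B(q)\,t_m(q)-2(-1)^mm!\,n!\,Y_{m+1,n+1},\\
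\int dk\,d\omega\,\theta(q)\theta(-\omega)\,n_B(k)n_B(\omega)\,q^n(-\omega)^m&=-m!\,n!\,U_{m+1,n+1}.
\end{align}
Here $t_m(q)=m![x^{m+1}](e^{xq}-1)\pi x/\sin\pi x$, and
\begin{equation}
Y_{ij}=\sum_{\nu\ge l\ge1}\frac{(-1)^{\nu+1}}{\nu^il^j},\qquad U_{ij}=\sum_{\nu\ge l\ge1}\frac1{\nu^il^j}.
\end{equation}
For $J=3$ this gives
\begin{align}
24P_1&=\tfrac4{15}B_7+\tfrac89\pi^2B_5+\tfrac{32}9\pi^4B_3+448Y_{26}+320Y_{35}+160Y_{44}+288Y_{53}+704Y_{62}\nonumber\\
&\quad-\pi^2\left(96Y_{15}+\tfrac{112}3Y_{24}-16Y_{33}-32Y_{42}\right)-\pi^4\left(4Y_{13}+\tfrac8{15}Y_{22}\right),\\
24P_3&=96U_{26}-352U_{44}-640(U_{53}+U_{62})-\pi^2\left(\tfrac{176}3U_{24}+\tfrac{160}3U_{33}+32U_{42}\right).
\end{align}
For $J=4$,
\begin{align}
24P_1&=\tfrac{13}{630}B_9+\tfrac4{45}\pi^2B_7-\tfrac29\pi^4B_5-\tfrac{32}{15}\pi^6B_3\nonumber\\
&\quad+1872Y_{28}+1008Y_{37}+336Y_{46}-432Y_{55}-3360Y_{64}-9216Y_{73}-12672Y_{82}\nonumber\\
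&\quad-\pi^2\left(360Y_{17}+88Y_{26}+120Y_{35}+480Y_{44}+912Y_{53}+960Y_{62}\right)\nonumber\\
&\quad-\pi^4\left(42Y_{15}+52Y_{24}+\tfrac{312}5Y_{33}+\tfrac{336}5Y_{42}\right)-\pi^6\left(6Y_{13}+\tfrac{40}7Y_{22}\right),\\
24P_3&=576(U_{28}+U_{46})+4800U_{55}+12480U_{64}+20160(U_{73}+U_{82})\nonumber\\
&\quad+\pi^2\left(96U_{26}+400U_{35}+624U_{44}+672U_{53}+480U_{62}\right).
\end{align}
The numerical values are
\begin{equation}
(P_1,P_2,P_3,P_4)=\begin{cases}(234.832,\ 5.732,\ -146.734,\ -132.286), & J=3,\\ (-3334.53,\ 17.54,\ 3527.90,\ -521.79), & J=4.\end{cases}
\end{equation}

\subsection{Virtual part}

To evaluate $v_J$, we integrate at fixed $|p'|=x$ and use
\begin{equation}
n_B(\omega)n_F(\omega+x)=n_F(x)n_B(\omega)-[1-n_F(x)]\,n_F(\omega+x),
\end{equation}
together with its continuation to $x\to-x$. The result is
\begin{align}
v_3&=4B_1F_1'+\tfrac23B_3'-\tfrac{13}{18}B_3-\tfrac83F_3'+\tfrac{10}9F_3=-9.8285,\\
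v_4&=4B_2F_1'+\tfrac23B_4'-\tfrac{13}{18}B_4-\tfrac76F_4'+\tfrac{115}{144}F_4-\tfrac{\pi^2}6F_2'-\tfrac{7\pi^4}{60}F_0'\nonumber\\
&\quad+2\int_0^\infty dx\,n_F(x)\ln x\int_x^\infty dp\,n_F(p)(p-x)(p^2+x^2)=-15.974 .
\end{align}
The last integral, including its factor of 2, expands into an alternating series with sum $-3.775$. Equation~\eqref{eq:V} then gives the values of $V$ in Table~\ref{tab:I}.

\subsection{Collinear part}

We evaluate Eq.~\eqref{eq:L} by the midpoint rule with step 2. The term containing $M_0$ is analytic for $|{\rm Im}\,b|<\pi$, so its quadrature error carries a factor $e^{-\pi^2}$. The term containing $M_\infty$ has an endpoint at $b=0$, which we treat with the Euler--Maclaurin formula. Writing $\mathcal N(-x)M_\infty(-x)=\sum_nf_nx^n$, we have
\begin{equation}
\label{eq:mid}
L\simeq2\sum_{b=1,3,5,\dots}\ell(b)-(\gamma_E+\ln2)f_0-\tfrac16f_2+\tfrac7{60}f_4-\tfrac{31}{126}f_6+\dots,
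\end{equation}
where $\ell(b)=[\mathcal N(b)M(b)-\mathcal N(-b)M(-b)]/b$. Table~\ref{tab:l} lists $\ell(b)$, obtained by expanding Eq.~\eqref{eq:M0} in $e^{-|b|}$.

For $J=3$ and $4$, $f_0=32.800$ and $201.636$, and the terms from $f_2$ onwards sum to $-0.580$ and $2.95$. This gives $L=65.56$ and $352.30$. From the nearest singularities we estimate a quadrature error below $10^{-3}$ in $c_{s,f}$.

\begin{table}[t]
\caption{The summand $\ell(b)$ of Eq.~\eqref{eq:mid}. The last column is the sum over odd $b\ge17$.}
\label{tab:l}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrrrr}
$b$ & 1 & 3 & 5 & 7 & 9 & 11 & 13 & 15 & $\ge17$\\ \hline
$J=3$ & 41.557 & 16.064 & 3.027 & $-2.339$ & $-2.397$ & $-1.268$ & $-0.504$ & $-0.168$ & $-0.067$\\
$J=4$ & 101.725 & $-106.399$ & $-69.328$ & 65.426 & 122.502 & 97.601 & 54.055 & 23.887 & 13.282
\end{tabular}
\end{ruledtabular}
\end{table}

As a test, $\int db\,\mathcal NM$ can be computed in two ways. It equals Eq.~\eqref{eq:P} with $(A,C,\Delta)=(q,p,k)\,r$, which gives $-561.08$ and $16999.0$. The midpoint rule on the same grid gives $-561.10$ and $16999.0$.

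\section{Comparison with known limits}
\label{app:checks}

The same formulae can be tested at large pair invariant mass. Write $n_B(k)n_B(\omega)=n_B(q)[1+n_B(k)+n_B(\omega)]$. Replace $n_B(q)$ by $e^{-q}$, and take the temperature in all other factors to be $T\ll1$. At leading order only $k,\omega>0$ contribute, and $I_0=(J!)^2/J$.

\textit{Order $T^0$.} The collinear and virtual terms contribute $\frac23\langle\ln(4\omega^2/\mu^2)\rangle-\frac{23}9$ to $I/I_0$, where the average uses the leading-order rate. The regular part adds $0$ for $J=3$ and $1/18$ for $J=4$. Since $\langle\ln4\omega^2\rangle=\langle\ln s\rangle+1/J$, both cases give
\begin{equation}
\frac I{I_0}=\frac23\Big\langle\ln\frac s{\mu^2}\Big\rangle-\frac73 .
\end{equation}
This agrees with the light-flavour correction to $H\to gg$~\cite{IKO,DSZ}, namely $(\alpha_s/\pi)\,n_f[\frac13\ln(s/\mu^2)-\frac76]$, under $\alpha_sn_f\to2\alpha N$.

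\textit{Order $T^2$.} There is no gauge-invariant local operator of dimension two, so this order must vanish~\cite{CH}. It receives contributions from the thermal mass, the $1/\kappa^2$ term of Eq.~\eqref{eq:piT}, the logarithms and the regular part. In units of $F_1T^2$, these are
\begin{equation}
-32+16+12+4=0\quad(J=3),\qquad -176+96+72+8=0\quad(J=4).
\end{equation}

\textit{Order $T^4$.} Specialised to QED, Eq.~(3.7d) of Ref.~\cite{CH} gives a relative correction to the spectral function of $F^2$ equal to
\begin{equation}
\frac{64\pi^2}3\,\lambda\,\frac{Q_\mu Q_\nu\,(2T_f^{\mu\nu}+T_\gamma^{\mu\nu})}{s^3}.
\end{equation}
Here $T_f^{00}=2F_3T^4/\pi^2$ for one Dirac fermion and $T_\gamma^{00}=B_3T^4/\pi^2$. For $J=4$ the average converges, with $\langle(Q_0^2+\mathbf Q^2/3)/s^3\rangle=1/384$. The predicted term in $I$ is therefore $(32F_3+8B_3)T^4$. Our logarithmic terms give $48F_3T^4$ and our regular part gives $(8B_3-16F_3)T^4$, in agreement.

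\begin{thebibliography}{99}
\bibitem{Hall} L.~J.~Hall, K.~Jedamzik, J.~March-Russell and S.~M.~West, JHEP \textbf{03} (2010) 080, arXiv:0911.1120.
\bibitem{CDH} P.~Cox, M.~J.~Dolan and F.~J.~Hiskens, \textit{Photonic Freeze-In}, arXiv:2412.17308.
\bibitem{WY} N.~Weiner and I.~Yavin, Phys.\ Rev.\ D \textbf{86} (2012) 075021, arXiv:1206.2910.
\bibitem{Barducci} D.~Barducci et al., \textit{Scalar Rayleigh Dark Matter: current bounds and future prospects}, arXiv:2501.09073.
\bibitem{Belanger} G.~B\'elanger et al., \textit{micrOMEGAs5.0: freeze-in}, arXiv:1801.03509.
\bibitem{Lebedev} O.~Lebedev and T.~Toma, \textit{Relativistic Freeze-in}, arXiv:1908.05491.
\bibitem{Bringmann} T.~Bringmann, S.~Heeba, F.~Kahlhoefer and K.~Vangsnes, \textit{Freezing-in a hot bath}, arXiv:2111.14871.
\bibitem{Beneke} M.~Beneke, F.~Dighera and A.~Hryczuk, \textit{Relic density computations at NLO: infrared finiteness and thermal correction}, arXiv:1409.3049.
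\bibitem{Roy} S.~Roy, P.~Sen and S.~Mukhopadhyay, \textit{Finite Temperature NLO Corrections in Relativistic Scatterings: Implications for Dark Matter Freeze-In}, arXiv:2603.26288.
\bibitem{Becker} M.~Becker, J.~Harz, E.~Morgante, C.~Puchades-Ib\'a\~nez and P.~Schwaller, JHEP \textbf{06} (2025) 160, arXiv:2502.01729.
\bibitem{CH} S.~Caron-Huot, \textit{Asymptotics of thermal spectral functions}, arXiv:0903.3958.
\bibitem{LVZ} M.~Laine, A.~Vuorinen and Y.~Zhu, arXiv:1108.1259.
\bibitem{Jackson} G.~Jackson, \textit{Two-loop thermal spectral functions with general kinematics}, arXiv:1910.07552.
\bibitem{KG} J.~I.~Kapusta and C.~Gale, \textit{Finite-Temperature Field Theory}, 2nd ed.\ (Cambridge University Press, 2006).
\bibitem{Garcia} M.~A.~G.~Garcia, Y.~Mambrini, K.~A.~Olive and M.~Peloso, Phys.\ Rev.\ D \textbf{96} (2017) 103510, arXiv:1709.01549.
\bibitem{Weldon} H.~A.~Weldon, Phys.\ Rev.\ D \textbf{26} (1982) 1394.
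\bibitem{BS} E.~Braaten and D.~Segel, Phys.\ Rev.\ D \textbf{48} (1993) 1478.
\bibitem{IKO} T.~Inami, T.~Kubota and Y.~Okada, Z.\ Phys.\ C \textbf{18} (1983) 69.
\bibitem{DSZ} A.~Djouadi, M.~Spira and P.~M.~Zerwas, Phys.\ Lett.\ B \textbf{264} (1991) 440.
\end{thebibliography}

\end{document}
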